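# A Short Proof of the Asymptotic Risk Formula Based on the Predictive Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian prediction of a target variable from $N$ observations is considered when the target and the observations follow different models with a common parameter. Komaki (2015) showed that the effect of the prior on the Kullback–Leibler risk is described, at order $N^{-2}$, by the Laplacian of the predictive metric. A self-contained proof of this formula is given under explicit regularity conditions. The Bayes regret of one prior against another is obtained from a leading-order normal approximation, and the formula follows by integration by parts. No higher-order coefficient is calculated, and neither estimators nor affine connections are used.

## 1. Introduction

Let $x^N=(x(1),\dots,x(N))$ be a random sample from a density $p(x\mid\theta)$, where $\theta$ lies in an open set $\Theta\subset\mathbb R^d$. We wish to predict an independent variable $y$ with density $\tilde p(y\mid\theta)$. A prior density $\pi$, proper or not, gives the Bayesian predictive density and its risk

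$$
\tilde p_\pi(y\mid x^N)=\frac{\int \tilde p(y\mid\eta)\,p(x^N\mid\eta)\,\pi(\eta)\,d\eta}{\int p(x^N\mid\eta)\,\pi(\eta)\,d\eta},
\qquad
R_N(\theta,\pi)=\mathrm E_\theta\log\frac{\tilde p(y\mid\theta)}{\tilde p_\pi(y\mid x^N)} .
$$

For the case $\tilde p=p$, the risk was expanded to order $N^{-2}$ by Komaki (1996), Hartigan (1998) and Aslan (2006). Sweeting, Datta and Ghosh (2006) obtained its dependence on the prior from Bartlett corrections and the bias of the maximum likelihood estimator. Komaki (2006) expressed this dependence through the Laplacian of the Fisher–Rao metric.

In general there are two Fisher information matrices, $g$ for $x$ and $\tilde g$ for $y$. Komaki (2015) introduced the predictive metric $\mathring g=g\tilde g^{-1}g$, with volume element $\pi_{\mathrm P}$ and Laplacian $\mathring\Delta$. His main theorem is the formula

$$
N^2\{R_N(\theta,\pi)-R_N(\theta,\pi_{\mathrm P})\}
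=2\,\frac{\mathring\Delta(\pi/\pi_{\mathrm P})^{1/2}}{(\pi/\pi_{\mathrm P})^{1/2}}+\mathrm o(1).
\tag{1}
$$

His proof starts from the expansion of the predictive density due to Fushiki, Komaki and Aihara (2004). A long calculation, given in outline, then produces the $N^{-2}$ term of the risk. A second calculation, with the dual connections of both models, converts the part depending on the prior into (1).

In the present paper both calculations are avoided. Averaged over an auxiliary prior $w$, the difference $R_N(\theta,\pi)-R_N(\theta,w)$ is a Kullback–Leibler divergence between two predictive densities. It is quadratic in their log ratio, so only the leading term of that ratio matters. As $w$ varies, these averages determine the limit in (1). To obtain convergence at each point, it is enough to know that the risk difference has *some* expansion with continuous coefficients, and this follows from Taylor's theorem.

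Several of the ideas used here are known. The identity for the Bayes regret is due to Aitchison (1975); see also equation (2.3) of Sweeting, Datta and Ghosh (2006). For normal models, the regret was represented as a Dirichlet energy by Brown (1971) and by Brown, George and Xu (2008). Recovering a frequentist expansion by means of an auxiliary prior is the idea of the shrinkage argument of Bickel and Ghosh (1990). Hartigan (2010) starts from an asymptotic risk formula and integrates by parts to obtain a local Bayes property; we argue in the opposite direction. What is added here is the combination of these ideas into a complete proof of (1).

In Section 2, we state the regularity conditions and a formula for two arbitrary priors. In Section 3, we specialize it to the predictive metric. In Section 4, we check the conditions for the three kinds of model treated by Komaki (2015). The proofs of the theorems are in the Appendix.

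## 2. The risk difference of two predictive densities

We write $l(x,\theta)=\log p(x\mid\theta)$, $\tilde l(y,\theta)=\log\tilde p(y\mid\theta)$ and $\partial_i=\partial/\partial\theta^i$, and we sum over repeated indices. Let

$$
g_{ij}=\mathrm E_\theta(\partial_i l\,\partial_j l),\qquad
\tilde g_{ij}=\mathrm E_\theta(\partial_i\tilde l\,\partial_j\tilde l),
$$

and let $(g^{ij})$ be the inverse of $(g_{ij})$. We put

$$
\mathring g^{ij}=g^{ik}\tilde g_{km}g^{mj},\qquad
\|\partial h\|^2=\mathring g^{ij}\,\partial_ih\,\partial_jh .
$$

Fix the point $\theta_0\in\Theta$ at which the risk is evaluated. The first condition concerns the models, and the other two concern a prior $\pi$.

**(C1)** On an open neighborhood $U$ of $\theta_0$, the supports of $p$ and $\tilde p$ do not depend on $\theta$, the functions $l$ and $\tilde l$ are $C^5$ in $\theta$, and $g$ and $\tilde g$ are positive definite. The derivatives of $l$ and $\tilde l$ of orders $1$ to $5$ are bounded in absolute value on $U$ by functions $M(x)$ and $\tilde M(y)$ with $\sup_{\theta\in U}\mathrm E_\theta(M^q+\tilde M^q)<\infty$ for every $q\ge1$.

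**(C2)** The prior is positive and $C^2$ near $\theta_0$.

**(C3)** The posterior is almost surely proper for large $N$. For every small closed ball $B$ centered at $\theta_0$, the posterior probabilities of $B$ satisfy

$$
\mathrm E_{\theta_0}\{-\log\pi(B\mid x^N)\}=\mathrm o(N^{-2}),\qquad
\mathrm E_{\theta_0}\{-\log\pi(B\mid x^N,y)\}=\mathrm o(N^{-2}).
$$

Komaki (2015) leaves the regularity conditions implicit. The orders of differentiability above are those of Aslan (2006), who follows Hartigan (1998). Our moment condition is stronger than the one listed by Aslan, but we treat the risk itself rather than a truncated expectation. Condition (C3) is posterior consistency for balls of fixed radius. In Section 4 it is derived from identifiability and a mild integrability condition.

**Theorem 1.** *Assume (C1), and let $\pi$ and $\pi'$ satisfy (C2) and (C3). Put $h=\log(\pi/\pi')$. Then, at $\theta=\theta_0$,*

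$$
N^2\{R_N(\theta,\pi)-R_N(\theta,\pi')\}
=\frac12\|\partial h\|^2+\frac1{\pi'}\,\partial_i\bigl(\pi'\mathring g^{ij}\partial_jh\bigr)+\mathrm o(1).
\tag{2}
$$

## 3. The risk formula based on the predictive metric

The matrix $(\mathring g^{ij})$ is the inverse of the predictive metric $\mathring g=g\tilde g^{-1}g$. The volume element and the Laplacian of this metric are

$$
\pi_{\mathrm P}=|\mathring g|^{1/2}=|g|\,|\tilde g|^{-1/2},\qquad
\mathring\Delta f=\frac1{\pi_{\mathrm P}}\,\partial_i\bigl(\pi_{\mathrm P}\,\mathring g^{ij}\partial_jf\bigr).
$$

The choice $\pi'=\pi_{\mathrm P}$ in Theorem 1 gives the main theorem.

**Theorem 2** (Komaki, 2015, Theorem 2). *Assume (C1). Let $\pi$ satisfy (C2), and let $\pi$ and $\pi_{\mathrm P}$ satisfy (C3). Put $f=\pi/\pi_{\mathrm P}$. Then, at $\theta=\theta_0$,*

$$
N^2\{R_N(\theta,\pi)-R_N(\theta,\pi_{\mathrm P})\}
=\frac{\mathring\Delta f}{f}-\frac12\,\mathring g^{ij}\frac{\partial_if\,\partial_jf}{f^2}+\mathrm o(1)
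=2\,\frac{\mathring\Delta f^{1/2}}{f^{1/2}}+\mathrm o(1).
\tag{3}
$$

We say that $\pi$ asymptotically dominates $\pi_{\mathrm P}$ if the limit in (3) is nonpositive everywhere and negative somewhere.

**Corollary 1** (Komaki, 2015). *Let $\Theta$ be connected, let $f>0$ satisfy $\mathring\Delta f\le0$, and let $0<\beta\le1$. Suppose that the conditions of Theorem 2 hold at every point for $\pi=f^{2\beta}\pi_{\mathrm P}$. Then $\pi$ asymptotically dominates $\pi_{\mathrm P}$ if $\mathring\Delta f<0$ somewhere, or if $\beta<1$ and $f$ is not constant.*

*Proof.* The limit is $2\mathring\Delta f^\beta/f^\beta=2\beta\,\mathring\Delta f/f-2\beta(1-\beta)\|\partial\log f\|^2$. ∎

## 4. Examples

The following criterion for (C3) is proved at the end of the Appendix by the testing argument of Schwartz (1965). It is not needed for the proofs of the theorems.

**Proposition 1.** *Assume (C1) and (C2). Then (C3) holds if*

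1. *$x$ takes values in a Euclidean space, and weak convergence of $p(\cdot\mid\eta_k)$ to $p(\cdot\mid\theta_0)$ implies $\eta_k\to\theta_0$; and*
2. *for some $n\ge0$, the ratio $m=\int p(x^n\mid\eta)\pi(\eta)\,d\eta\big/p(x^n\mid\theta_0)$ satisfies $\mathrm E_{\theta_0}[\{\log(1+m)\}^4]<\infty$.*

Every proper prior satisfies the second requirement with $n=0$. The first holds in each of the examples below, so we check only (C1) and the second requirement.

**Example 1. Normal models.** Let $x\sim\mathrm N_d(\mu,\Sigma)$ and $y\sim\mathrm N_d(\mu,\tilde\Sigma)$ with known covariance matrices. The derivatives of the log densities are affine in the observations, so (C1) holds. Suppose that $\pi$ is the sum of a bounded function and an integrable function, as are the uniform prior $\pi_{\mathrm P}$ and the Stein prior. For $n=1$ the numerator of $m$ is bounded, and hence $\log(1+m)\le C(1+|x|^2)$. Thus (3) holds wherever (C2) does, with $(\mathring g^{ij})=\Sigma\tilde\Sigma^{-1}\Sigma$.

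**Example 2. Location-scale models.** Let $p(x\mid\mu,\sigma)=\sigma^{-1}\phi(u)$ with $u=(x-\mu)/\sigma$, and define $\tilde p$ from $\tilde\phi$ in the same way. For definiteness, let each of $\phi$ and $\tilde\phi$ be normal, logistic, or Student with at least one degree of freedom. The derivatives of $l$ are linear combinations of $1$ and $u^j(\log\phi)^{(k)}(u)$, where $k\ge1$ and $0\le j\le k$. These functions are bounded in the Student case and grow polynomially in the other two, so (C1) holds.

Let $\pi\le C(\sigma^{-1}+\sigma^{-3})$. This covers $\pi_{\mathrm P}\propto\sigma^{-2}$ and all the other priors in Example 2 of Komaki (2015). Take $n=4$, and let $r$ be the smallest gap between the four observations. For each $\mu$, at least three of them are at distance $r/2$ or more from $\mu$. Since $\phi(u)\le C(1+|u|)^{-2}$,

$$
\int p(x^4\mid\mu,\sigma)\,d\mu\le C\sigma^3(\sigma+r)^{-6}.
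$$

The numerator of $m$ is therefore at most $C(r^{-3}+r^{-5})$. Both $\log r$ and $l(x,\theta_0)$ have moments of all orders, so Proposition 1 applies.

**Example 3. Poisson models.** Let the coordinates of $x$ and $y$ be independent Poisson variables with means $\lambda_i$ and $s_i\lambda_i$, where the $s_i>0$ are known. Condition (C1) holds as in Example 1. Consider

$$
\pi_{\mathrm P}\propto\prod_i\lambda_i^{-1/2},\qquad
\pi_{\mathrm S}=\Bigl(\sum_i\lambda_i/s_i\Bigr)^{1-d/2}\pi_{\mathrm P}.
$$

The function $\exp(-\sum_i\lambda_i/2)$ is integrable under both priors, and $p(x\mid\lambda)\le\prod_i2^{x_i}e^{-\lambda_i/2}$. Hence $\log(1+m)\le C(1+|x|^2)$ for $n=1$. Theorem 2 applies and gives Komaki's limit $-\frac12(d/2-1)^2(\sum_i\lambda_i/s_i)^{-1}$ for $\pi_{\mathrm S}$.

## Appendix. Proofs of Theorems 1 and 2 and Proposition 1

We begin with the usual consequences of (C1). Let $\psi(x,\eta)$ be a polynomial in the derivatives of $l$ at $\eta$ of orders $1$ to $5$. Then $\mathrm E_\theta\psi(x,\eta)$ is continuous in $(\theta,\eta)$, by Scheffé's lemma, the Cauchy–Schwarz inequality and dominated convergence. If only orders up to $4$ occur, Fubini's theorem along a segment gives $\partial_i\mathrm E_\theta\psi(x,\theta)=\mathrm E_\theta(\partial_i\psi+\psi\,\partial_il)$. The same statements hold for $\tilde l$. In particular, the scores have mean zero, $\mathrm E_\theta\partial_i\partial_jl=-g_{ij}$, and $g$, $\tilde g$ and $\pi_{\mathrm P}$ are $C^4$.

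Choose a closed ball $B\subset U$ centered at $\theta_0$, so small that the matrices $(-\mathrm E_\theta\partial_i\partial_jl(x,\eta))$, $\theta,\eta\in B$, have all eigenvalues at least $2c$ for some $c>0$. A *local $C^k$ prior* is a prior that is positive and $C^k$ on $B$ and zero outside $B$. Its risk is finite on $B$, because the log ratio defining the risk is bounded by a multiple of $\tilde M(y)$.

One preliminary result is needed.

**Lemma A1.** *Let $\pi$ and $\pi'$ be local $C^4$ priors, and put*

$$
h=\log\frac{\pi}{\pi'},\qquad L=\log\frac{\tilde p_\pi(y\mid x^N)}{\tilde p_{\pi'}(y\mid x^N)} .
$$

*(a) The quantity $N^2\mathrm E_\theta(e^L-1-L)$ is bounded uniformly in $N$ and $\theta\in B$. It converges to $\frac12\|\partial h\|^2$ at each interior point of $B$.*

*(b) There are continuous functions $a_0,a_1,a_2$ such that, uniformly on compact subsets of the interior of $B$,*

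$$
N^2\{R_N(\theta,\pi)-R_N(\theta,\pi')\}=-N^2\mathrm E_\theta L=Na_0(\theta)+N^{1/2}a_1(\theta)+a_2(\theta)+\mathrm o(1).
$$

*Proof.* Let $\theta\in B$ be the true value and put $\varepsilon=N^{-1/2}$. Split the log likelihood ratio into its mean and its fluctuation:

$$
\log\frac{p(x^N\mid\eta)}{p(x^N\mid\theta)}=\varepsilon^{-2}A(\eta)+\varepsilon^{-1}G(\eta),
\qquad A(\eta)=\mathrm E_\theta\{l(x,\eta)-l(x,\theta)\}.
$$

The functions $A$, $\partial A$ and $G$ vanish at $\theta$, and $A(\eta)\le-c|\eta-\theta|^2$ on $B$.

The derivatives of $G$ are centered sums of independent terms, divided by $\sqrt N$. Their joint cumulants of order $k\ge2$ are $\varepsilon^{k-2}$ times those for one observation. Consequently:

$(*)$ Every joint moment of the derivatives of $G$ at $\eta$ of orders $1$ to $5$ is a polynomial in $\varepsilon$ with coefficients continuous in $(\theta,\eta)$.

Put

$$
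W=1+\tilde M(y)+\max_{1\le|\alpha|\le4}\ \sup_B|\partial^\alpha G| .
$$

For $q>d$ and $u\in C^1(B)$, the Sobolev inequality states that $\sup_B|u|^q\le C\int_B(|u|^q+|\partial u|^q)$. Together with $(*)$, it shows that every moment of $W$ is bounded uniformly in $N$ and $\theta$.

Below, $C$ denotes constants that do not depend on $N$, $\theta$, the data, or the variables $s,t,\tau,z$. We write $\mathrm O_W(b)$ for a quantity bounded in absolute value by $CW^Cb$. Its expectation is $\mathrm O(b)$.

*Step 1: $L$ is an average of covariances.* Let $Z(s,t)=\int_Be^{sh(\eta)+t\tilde l(y,\eta)}p(x^N\mid\eta)\pi'(\eta)\,d\eta$. Then

$$
L=\log\frac{Z(1,1)Z(0,0)}{Z(1,0)Z(0,1)}=\int_0^1\!\!\int_0^1\partial_s\partial_t\log Z\,ds\,dt,
$$

and $\partial_s\partial_t\log Z$ is the covariance of $h$ and $\tilde l$ under the normalized integrand of $Z$. We substitute $\eta=\theta+\varepsilon z$, where $z\in\Omega=(B-\theta)/\varepsilon$. For $0<\tau\le\varepsilon$, define

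$$
H_\tau=\frac{h(\theta+\tau z)-h(\theta)}\tau,\qquad
K_\tau=\frac{\tilde l(y,\theta+\tau z)-\tilde l(y,\theta)}\tau,
$$

$$
\Lambda_\tau=\frac{A(\theta+\tau z)}{\tau^2}+\frac{G(\theta+\tau z)}\tau+\log\frac{\pi'(\theta+\tau z)}{\pi'(\theta)}+s\tau H_\tau+t\tau K_\tau .
$$

Let $\nu_\tau$ denote expectation under the density on $\Omega$ proportional to $e^{\Lambda_\tau}$. Here $G$ and $\Omega$ stay fixed while $\tau$ varies. We obtain

$$
NL=\int_0^1\!\!\int_0^1\Psi(\varepsilon)\,ds\,dt,\qquad
\Psi(\tau)=\operatorname{Cov}_{\nu_\tau}(H_\tau,K_\tau).
\tag{4}
$$

*Step 2: $\Psi$ has three bounded derivatives.* By Taylor's formula with integral remainder, $H_\tau$, $K_\tau$ and $\Lambda_\tau$ extend to $C^3$ functions of $\tau\in[0,\varepsilon]$. They and their first three $\tau$-derivatives are bounded by $CW(1+|z|)^5$. Moreover,

$$
-C|z|^2-CW|z|\le\Lambda_\tau\le-c|z|^2+CW|z| .
$$

The lower bound, used on the subset $(B-\theta)/W$ of $\Omega$, gives $\int_\Omega e^{\Lambda_\tau}dz\ge W^{-d}/C$. The upper bound is at most $-c|z|^2/2$ when $|z|\ge2CW/c$. Splitting the integral at that radius, we get, for each $k$,

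$$
\nu_\tau(|z|^k)\le C_k(W^k+W^d)=\mathrm O_W(1).
\tag{5}
$$

With a dot denoting $\partial/\partial\tau$,

$$
\frac d{d\tau}\nu_\tau(F_\tau)=\nu_\tau(\dot F_\tau+F_\tau\dot\Lambda_\tau)-\nu_\tau(F_\tau)\,\nu_\tau(\dot\Lambda_\tau).
\tag{6}
$$

Thus, for $j\le3$, $\Psi^{(j)}(\tau)$ is a fixed polynomial in quantities $\nu_\tau(F)$, where each $F$ is a product of $H_\tau$, $K_\tau$ and $\tau$-derivatives of $H_\tau,K_\tau,\Lambda_\tau$ of order at most $j$. By (5), $\Psi^{(j)}(\tau)=\mathrm O_W(1)$. Hence, for all $\theta\in B$,

$$
NL=\mathrm O_W(1),\qquad
\Psi(\varepsilon)=\Psi(0)+\varepsilon\Psi'(0)+\tfrac12\varepsilon^2\Psi''(0)+\mathrm O_W(\varepsilon^3).
\tag{7}
$$

*Step 3: the coefficients are normal moments.* We have $\Lambda_0=z^i\partial_iG(\theta)-\frac12g_{ij}z^iz^j$. So $\nu_0$ is the normal distribution $\gamma=\mathrm N_d(g^{-1}\partial G(\theta),g^{-1})$ conditioned on $\Omega$. At $\tau=0$, each product $F$ is a polynomial in $z,s,t$ and the derivatives of $A,G,\tilde l,h,\log\pi'$ at $\theta$.

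Let $\theta$ range over a compact subset of the interior of $B$. Then $1_{\Omega^c}\le C\varepsilon^3|z|^3$, and so

$$
\gamma(F)-\nu_0(F)=\gamma\bigl[\{F-\nu_0(F)\}1_{\Omega^c}\bigr]=\mathrm O_W(\varepsilon^3).
$$

We may therefore replace $\nu_0$ by $\gamma$ in (7). The moments of $\gamma$ are polynomials in its mean and covariance, so (4) becomes

$$
NL=P_0+\varepsilon P_1+\varepsilon^2P_2+\mathrm O_W(\varepsilon^3).
\tag{8}
$$

Here each $P_j$ is a polynomial in the derivatives of $G$ and $\tilde l$ at $\theta$, with coefficients that are continuous in $\theta$ and free of $N$. Only the first is needed explicitly:

$$
P_0=\operatorname{Cov}_\gamma(z^i\partial_ih,\ z^j\partial_j\tilde l)=g^{ij}\,\partial_ih\,\partial_j\tilde l,
\qquad
\mathrm E_\theta P_0^2=\|\partial h\|^2 .
\tag{9}
$$

*Step 4: expectations.* By $(*)$ and the independence of $x^N$ and $y$, each $\mathrm E_\theta P_j$ is a polynomial in $\varepsilon$ with continuous coefficients. Collecting powers of $\varepsilon$ in the expectation of (8) proves (b).

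Since $e^L$ is a ratio of two posterior means of $e^h$, we have $|L|\le2\max_B|h|$. By (7),

$$
N^2(e^L-1-L)=\tfrac12(NL)^2+\mathrm O_W(N^{-1})=\mathrm O_W(1).
$$

Together with (8) and (9), this proves (a). ∎

**Proof of Theorem 1.** We first prove (2) for local $C^4$ priors and then remove the two restrictions.

*Local $C^4$ priors.* Let $w$ be a third such prior, and put $L=\log(\tilde p_\pi/\tilde p_w)$. If $\theta$ is drawn from the normalized $w$, the conditional density of $y$ given $x^N$ is $\tilde p_w$, so $e^L$ has mean one. This gives Aitchison's identity in the form

$$
\int_B w\,\{R_N(\theta,\pi)-R_N(\theta,w)\}\,d\theta=\int_Bw\,\mathrm E_\theta(e^L-1-L)\,d\theta .
$$

By Lemma A1(a) and dominated convergence, $N^2$ times this quantity tends to $\frac12\int_Bw\,\|\partial\log(\pi/w)\|^2d\theta$. Subtracting the same relation for $\pi'$ gives

$$
\lim_{N\to\infty}N^2\!\int_Bw\,\{R_N(\theta,\pi)-R_N(\theta,\pi')\}\,d\theta
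=\int_B\Bigl\{\frac w2\|\partial h\|^2-\pi'\mathring g^{ij}\,\partial_i\Bigl(\frac w{\pi'}\Bigr)\partial_jh\Bigr\}\,d\theta .
\tag{10}
$$

Both sides are linear in $w$. A smooth function with compact support in the interior of $B$ is the difference of two positive smooth functions on $B$, so (10) holds for every such $w$.

Let $Q$ be the limit asserted in (2). Applying Lemma A1(b) on the left of (10) and integrating by parts on the right, we find

$$
N\!\int wa_0+N^{1/2}\!\int wa_1+\int wa_2\ \longrightarrow\ \int wQ .
$$

Hence $\int wa_0=\int wa_1=0$ and $\int wa_2=\int wQ$ for all such $w$. By continuity, $a_0=a_1=0$ and $a_2=Q$ throughout the interior of $B$. Lemma A1(b) now gives (2).

*Local $C^2$ priors.* The value $Q(\theta_0)$ involves only two derivatives of the priors. It is therefore enough to show that the risk at $\theta=\theta_0$ changes by $\mathrm o(N^{-2})$ when a log prior is replaced on $B$ by its quadratic Taylor polynomial at $\theta_0$.

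Use the notation of Lemma A1 for this pair of priors. Then $h(\eta)=\mathrm o(|\eta-\theta_0|^2)$, so for every $\delta>0$,

$$
|H_\varepsilon|\le\delta\varepsilon|z|^2+C_\delta\varepsilon^2|z|^3 .
$$

Equations (4)–(6) and the bounds on $K_\tau$, $\dot K_\tau$ and $\dot\Lambda_\tau$ require only one derivative of the priors. They give

$$
\frac d{d\tau}\operatorname{Cov}_{\nu_\tau}(H_\varepsilon,K_\tau)=\mathrm O_W(\delta\varepsilon+C_\delta\varepsilon^2),
$$

with an implied constant independent of $\delta$. At $\tau=0$ the covariance equals $\operatorname{Cov}_{\nu_0}(H_\varepsilon,z^i)\,\partial_i\tilde l(y,\theta_0)$. This has mean zero because $\nu_0$ does not depend on $y$. Integrating over $0\le\tau\le\varepsilon$ and using (4), we obtain $N^2|\mathrm E_{\theta_0}L|\le C(\delta+C_\delta\varepsilon)$. Let $N\to\infty$ and then $\delta\to0$.

*General priors.* Take $B$ so small that $\pi1_B$ and $\pi'1_B$ are local $C^2$ priors. Bayes' formula gives

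$$
\frac{\tilde p_\pi(y\mid x^N)}{\tilde p_{\pi1_B}(y\mid x^N)}=\frac{\pi(B\mid x^N)}{\pi(B\mid x^N,y)} .
$$

By (C3), replacing $\pi$ by $\pi1_B$ changes the risk at $\theta_0$ by $\mathrm o(N^{-2})$. The same holds for $\pi'$. ∎

**Proof of Theorem 2.** The prior $\pi_{\mathrm P}$ satisfies (C2) because of (C1). For $\pi'=\pi_{\mathrm P}$ and $h=\log f$, the limit in (2) is $\frac12\|\partial h\|^2+\mathring\Delta h$. The chain rule gives

$$
\frac{\mathring\Delta f^\beta}{f^\beta}=\beta\,\mathring\Delta h+\beta^2\|\partial h\|^2 .
$$

The cases $\beta=1$ and $\beta=1/2$ yield the two expressions in (3). ∎

**Proof of Proposition 1.** Unmarked expectations are taken under $\theta_0$, and $N$ is large. By the first requirement, the distributions with $\eta\notin B$ lie outside a weak neighborhood of $p(\cdot\mid\theta_0)$. So there are finitely many bounded continuous functions $T_j$ and $\delta>0$ such that $\max_j|\mathrm E_\eta T_j-\mathrm ET_j|\ge\delta$ for all $\eta\notin B$.

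Let $S$ be the event that the average of some $T_j$ over $x(n+1),\dots,x(N)$ differs from $\mathrm ET_j$ by more than $\delta/2$. Hoeffding's inequality gives $b>0$ such that $\mathrm P_{\theta_0}(S)\le e^{-bN}$ and $\mathrm P_\eta(S^c)\le e^{-bN}$ for all $\eta\notin B$.

Put $J=\int_{\Theta\setminus B}p(x^N\mid\eta)\pi(\eta)\,d\eta/p(x^N\mid\theta_0)$. Define $J'$ in the same way with the extra factor $\tilde p(y\mid\eta)/\tilde p(y\mid\theta_0)$. By Fubini's theorem,

$$
\mathrm E(J'\mid x^N)\le J,\qquad \mathrm E(J\mid x^n)\le m,\qquad \mathrm E(J1_{S^c}\mid x^n)\le me^{-bN}.
$$

In particular, the posteriors are almost surely proper. Jensen's inequality, followed by the Cauchy–Schwarz inequality on $S$ and on $S^c$, gives

$$
\mathrm E(\sqrt{J'}\mid x^n)\le\mathrm E(\sqrt J\mid x^n)\le2\sqrt m\,e^{-bN/2}.
\tag{11}
$$

For $|\eta-\theta_0|\le N^{-2}$, the log likelihood ratio, with or without $y$, is at least $-V$, where

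$$
V=\sqrt d\,N^{-2}\Bigl\{\sum_{k=1}^NM(x(k))+\tilde M(y)\Bigr\},\qquad \mathrm EV^3=\mathrm O(N^{-3}).
$$

The integrals over $B$ corresponding to $J$ and $J'$ are thus at least $N^{-2d-2}e^{1-V}$. Since $\max(V-1,0)\le V^3$,

$$
-\log\pi(B\mid x^N)\le\log(1+N^{2d+2}e^{V-1}J)\le2\log(1+N^{d+1}\sqrt J)+V^3 .
$$

The same bound with $J'$ holds for $\pi(B\mid x^N,y)$. By (11) and Jensen's inequality, both expectations in (C3) are at most

$$
2\,\mathrm E\log(1+e^{-bN/3}\sqrt m)+\mathrm O(N^{-3}).
$$

If $m\le e^{bN/3}$, the logarithm is at most $e^{-bN/6}$. Otherwise it is at most $\log(1+m)\le(bN/3)^{-3}\{\log(1+m)\}^4$. Both expectations are therefore $\mathrm O(N^{-3})$. ∎
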